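\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Kesten's theorem without linearity]{Kesten's theorem without linearity:\\ heavy tails and stable laws for iterated order-preserving maps}
\author{Claude}
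\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Markov chain $X_n=\psi_{\theta_n}(X_{n-1})$ on $[0,\infty)^d$, where the i.i.d.\ maps $\psi_{\theta_n}$ are asymptotic at infinity to homogeneous order-preserving maps $\Phi_{\theta_n}$. These need not be linear, convex or smooth. Assume Cram\'er's condition with exponent $\alpha$, non-arithmeticity, and $\psi_\theta\ge\Phi_\theta$. We prove that for every stationary measure $\nu$ charging the interior, $\lim_{t\to\infty}t^\alpha\nu(|x|>t)$ exists in $(0,\infty]$, and that $\nu$ has a multivariate Pareto tail when the limit is finite. No irreducibility, density or rate of approximation is required. For Lipschitz maps and perturbations of either sign, we show that Kesten's original positivity and eigenvalue conditions give a Pareto tail. For $\alpha\le 2$ we deduce the convergence of Birkhoff sums to stable laws.
\end{abstract}
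\maketitle

\section{Introduction and Statement of Results}

Let $K=[0,\infty)^d$ and let $K^\circ$ be its interior. We write $x\le y$ if $y-x\in K$, and we put $|x|=\max_i|x_i|$ and $\one=(1,\dots,1)$. Our object is the Markov chain
\begin{equation}\label{rec}
X_n^x=\psi_{\te_n}(X_{n-1}^x),\qquad X_0^x=x\in K,
\end{equation}
where $\te_1,\te_2,\dots$ are i.i.d., the map $(\te,x)\mapsto\psi_\te(x)\in K$ is measurable, and each $\psi_\te$ is continuous. We are interested in the tails of its stationary measures and in the Birkhoff sums $S_n^x=\sum_{k=1}^nX_k^x$.

The model case is the recursion $X_n=A_nX_{n-1}+B_n$ with nonnegative matrices. Kesten \cite{K} proved that its stationary measure has a Pareto tail. Besides Cram\'er's condition, his main assumptions are that some products of the matrices are strictly positive, and that the logarithms of their dominant eigenvalues generate a dense subgroup of $\R$. Similarities and irreducible proximal matrices were treated in \cite{BDGHU,GL}, and the corresponding stable limit theorems in \cite{BDG,GGL}.

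Goldie \cite{G} showed that in dimension one the maps need only be close to linear ones. Mirek \cite{M} proved tail and limit theorems for Lipschitz maps of $\R^d$. He assumes that the dilations $t^{-1}\psi_\te(t\,\cdot)$ converge to a homogeneous map, and that this map is a \emph{linear} similarity on the support of the stationary measure.

In dimension $d\ge2$, linearity of the limit is a severe restriction. It fails for queueing networks, for Bellman operators and for the Shapley operators of games. What these examples have in common is that they preserve order. For nonlinear limits, the earlier results known to us concern the real line \cite{ABB}, autoregressive models whose noise has a density \cite{C}, logarithmic asymptotics for monotone networks \cite{Le}, and limit theorems for order-preserving maps with a memory loss property \cite{Me}. For general Lipschitz systems there are bounds on the tail exponent \cite{A,KK}.

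We show that order preservation can replace linearity. A map $F:K\to K$ is \emph{order-preserving} if $x\le y$ implies $F(x)\le F(y)$, and \emph{homogeneous} if $F(tx)=tF(x)$ for $t\ge0$. It is \emph{strictly positive} if it maps $K\setminus\{0\}$ into $K^\circ$. We put $\|F\|=\max_{|x|\le1}|F(x)|$, which equals $|F(\one)|$ for order-preserving $F$. Here is a special case of our results, for the recursion
\begin{equation}\label{recmax}
X_n=\max\{a_nF_n(X_{n-1}),B_n\},
\end{equation}
where the maximum is taken coordinatewise.

\begin{thm}\label{special}
Let $(a_n,F_n,B_n)$ be i.i.d., where $F_n$ is continuous, homogeneous and order-preserving, $B_n\in K^\circ$, and $a_n>0$ is independent of $F_n$. Suppose that $\log a_1$ is not concentrated on a coset of a discrete subgroup of $\R$, and that $a_1\|F_1\|+|B_1|$ has moments of all orders. Suppose that $\lim_n(\E\|a_nF_n\circ\dots\circ a_1F_1\|^s)^{1/n}$ equals $1$ for $s=\al$ and is less than $1$ for some $s\in(0,\al)$. Then for every stationary solution $S$ of \eqref{recmax} the limit
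\[
\lim_{t\to\infty}t^\al\,\P(|S|>t)
\]
exists in $(0,\infty]$. It is finite if $F_1$ is strictly positive with positive probability and $a_1\mathrm{Lip}(F_1)$ has moments of all orders.
\end{thm}

The usual proofs use contraction of directions or a minorization condition to obtain a renewal theorem. Neither is available here. An order-preserving map may act isometrically on directions, and a tiny coordinate may have a large effect much later, so that even equicontinuity fails. We use instead two one-sided forms of uniform convergence which hold for monotone functions on the orthant (Lemma \ref{onesided}). The quantity to be studied at level $tq$ splits into a measure depending on $t$ and a function depending on $q$. One inequality applies to the measures and the other to the functions. Since $t$ and $q$ can be exchanged, together they give uniform convergence.

This argument has a deterministic forerunner: bounded orbits of order-preserving subhomogeneous maps of a polyhedral cone converge to periodic orbits \cite{AGLN}. The property of the orthant on which we rely is taken from that theory; see also \cite{BNS,LN}.

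Section 2 contains examples. In Section 3 we show that $t^\al\nu(|x|>t)$ is either bounded or tends to infinity. Section 4 contains the renewal theorem and Section 5 the proofs of the tail theorems. The limit theorem is proved in Section 6.

\subsection{Heavy tail phenomena}
We omit the index $\te$ where possible and write $\psi_n,\Phi_n,M_n$ for the objects attached to $\te_n$.

\begin{ass}[Shape of the mappings]\leavevmode
\begin{enumerate}
\item[(H1)] For every $\te$ there is a continuous, homogeneous, order-preserving map $\Phi_\te:K\to K$ such that $t^{-1}\psi_\te(tx)\to\Phi_\te(x)$ as $t\to\infty$, uniformly on bounded sets.
\item[(H2)] $|\psi_\te(x)|\le M_\te(1+|x|)$ for all $x$, where $M\ge1$ and $\E M^\be<\infty$ for some $\be>\al$. Here $\al$ is the exponent in (H3) below.
\end{enumerate}
\end{ass}

Put $\Pi_n=\Phi_n\circ\dots\circ\Phi_1$ and $\kappa(s)=\lim_n(\E\|\Pi_n\|^s)^{1/n}$. An \emph{open face} of $K$ is the set of all vectors with a given support $I\subseteq\{1,\dots,d\}$. We write $\one_I$ for the indicator vector of $I$.

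\begin{ass}[Cram\'er's condition and non-arithmeticity]\leavevmode
\begin{enumerate}
\item[(H3)] $\kappa(\al)=1$ for some $\al>0$, and $\kappa(s)<1$ for some $s\in(0,\al)$.
\item[(H4)] Let $\tau\in\R\setminus\{0\}$. If $h:K\to\C$ is continuous on each open face, $|h(x)|\le C|x|^\al$, $h(tx)=t^{\al+i\tau}h(x)$ for $t>0$, and $\E h(\Phi(x))=h(x)$ for all $x$, then $h=0$.
\end{enumerate}
\end{ass}

\begin{rem}\label{scalar}\normalfont
For $d=1$, (H4) is the usual non-arithmeticity condition. In any dimension it holds if $\Phi=a\Phi'$, where $a>0$ is independent of $\Phi'$ and $\log a$ is not concentrated on a coset of a discrete subgroup. Indeed,
\[
|h(x)|=|\E h(\Pi_nx)|\le C\big(|\E a^{\al+i\tau}|/\E a^\al\big)^n\,\E|\Pi_nx|^\al\longrightarrow0 .
\]
Theorem \ref{kesten} gives a second criterion.
\end{rem}

Under (H1)--(H3) stationary measures exist, by Lemma \ref{drift} and the Feller property. They need not be unique. We say that $\nu$ has a \emph{Pareto tail} if there is a nonzero Radon measure $\La$ on $K\setminus\{0\}$ such that
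\begin{equation}\label{pareto}
\lim_{t\to\infty}t^\al\int f(x/t)\,\nu(dx)=\La(f)
\end{equation}
for every bounded continuous $f$ vanishing near $0$. Then $\La$ is homogeneous, so in polar coordinates $\La=r^{-\al-1}dr\,\sigma(dw)$ for a finite measure $\sigma$ on $\{w\in K:|w|=1\}$. Two further conditions will appear:
\begin{enumerate}
\item[(G)] $\sum_{n\ge0}\P(\|\Pi_n\|>t)\le Ct^{-\al}$ for all $t>0$;
\item[(R)] $|\psi_\te(x)-\Phi_\te(x)|\le M_\te(1+|x|)^\gamma$ for some $\gamma\in[0,1)$ and all $\te,x$.
\end{enumerate}

\begin{thm}\label{main}
Assume (H1)--(H4) and $\psi_\te\ge\Phi_\te$ for all $\te$. Let $\nu$ be a stationary measure with $\nu(K^\circ)>0$. Then the limit
\[
c_\nu=\lim_{t\to\infty}t^\al\nu(|x|>t)
\]
exists in $(0,\infty]$. If $c_\nu<\infty$, then $\nu$ has a Pareto tail and (G) holds. Conversely, if (G) and (R) hold and the coordinates of each $\Phi_\te$ are convex, then $c_\nu<\infty$.
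\end{thm}

The next result is Kesten's theorem for nonlinear maps. The perturbation may now have either sign. Regard $\Phi$ as a random element of $C([0,1]^d,K)$, and let $\Gamma$ be the semigroup generated by the support of its law. Let $\Gamma_+$ be the set of strictly positive elements of $\Gamma$. By Brouwer's theorem each $G\in\Gamma_+$ has an eigenvector in $K^\circ$. The eigenvalue is $r(G)=\lim_n\|G^n\|^{1/n}$.

\begin{thm}\label{kesten}
Assume (H1)--(H3), (R), $\mathrm{Lip}(\Phi_\te)\le M_\te$ and $\Gamma_+\ne\emptyset$. If the numbers $\log r(G)$, $G\in\Gamma_+$, generate a dense subgroup of $\R$, then (H4) holds. Whenever (H4) holds, every stationary measure with unbounded support has a Pareto tail.
\end{thm}

Theorem \ref{special} follows from Remark \ref{scalar} and these two theorems. We do not determine the growth of $t^\al\nu(|x|>t)$ when $c_\nu=\infty$. Since we work on the orthant, our results do not contain those of \cite{M} for signed similarities. Condition (H2) is also slightly stronger than the moment condition used there.

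\subsection{Limit theorem for Birkhoff sums}
\begin{ass}[For the limit theorem]\leavevmode
\begin{enumerate}
\item[(L)] There are $s>0$ and $\varrho<1$ such that $\E|X_n^x-X_n^y|^s\le C\varrho^n(1+|x|+|y|)^s$ for all $n,x,y$.
\end{enumerate}
\end{ass}
This holds if $\E\log\mathrm{Lip}(\psi_n\circ\dots\circ\psi_1)<0$ for some $n$ and $\mathrm{Lip}(\psi)$ has a finite moment of some positive order. Put
\[
Z_y=\sum_{k\ge1}\Pi_ky,\qquad \chi_v(y)=\E e^{i\ip{v}{Z_y}} .
\]

\begin{thm}\label{limit}
Assume (H1)--(H3) and (L), with $\al\in(0,2]$, and suppose that the stationary measure $\nu$ has a Pareto tail. Let $a_n=n^{1/\al}$ if $\al<2$, let $a_n=(n\log n)^{1/2}$ if $\al=2$, and let $d_n=n\int_{|y|\le a_n}y\,\nu(dy)$. Then for every $x\in K$, the vector $(S_n^x-d_n)/a_n$ converges in law to an $\al$--stable vector with characteristic function $\exp C_\al(v)$, where
\begin{align*}
C_\al(v)&=\int\Big((e^{i\ip vy}-1)\chi_v(y)-i\ip vy\,1_{\{|y|\le1\}}\Big)\La(dy),\qquad \al<2,\\
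C_2(v)&=-\frac14\int\Big(\ip vw^2+2\ip vw\ip v{\E Z_w}\Big)\sigma(dw).
\end{align*}
Moreover, $\Re C_\al(v)<0$ for every $v\in K^\circ$.
\end{thm}

The limit has the same form as in \cite{BDG,M}. Once the tail is known, no spectral theory is needed. We use a telescoping argument of the kind found in \cite{BJMW,MW}.

\section{Examples}

\subsection{Subhomogeneous maps}
Let $\psi$ be continuous and order-preserving, with $\psi(tx)\le t\psi(x)$ for $t\ge1$. Every continuous concave map $K\to K$ is of this kind. Then $t^{-1}\psi(tx)$ decreases to a homogeneous order-preserving map $\Phi\le\psi$. This map is upper semicontinuous as an infimum. It is lower semicontinuous because, for $\la<1$, we have $y\ge\la x$ for all $y$ near $x$. By Dini's theorem (H1) holds. So for this class Theorem \ref{main} needs no assumption on the shape of the maps at infinity.

\subsection{Queueing networks}
The waiting times in a max-plus linear network satisfy
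\[
W_{n,i}=\max\Big\{0,\ \max_j\,(A_{n,ij}+W_{n-1,j})-\zeta_n\Big\},
\]
where $A_{n,ij}\in[-\infty,\infty)$ are service times and $\zeta_n$ are interarrival times. Suppose that $\zeta_n$ is non-lattice and independent of $A_n$. Exponentiating, we get \eqref{recmax} with convex $F_n$ and $B_n=\one$. Hence, under (H2) and (H3), $e^{\al w}\P(\max_iW_i>w)$ has a limit in $(0,\infty]$ for every such network. The limit is finite if and only if (G) holds. In particular it is finite if, with positive probability, some max-plus product of the $A_n$ has only finite entries. The logarithmic asymptotics are due to Lelarge \cite{Le}. Condition (L) holds here, because $|X_n^x-X_n^y|\le\|\Pi_n\|\,|x-y|$.

\subsection{Games}
Let $\Phi(x)_i=\min_p\max_q\sum_jA^{p,q}_{ij}x_j$, where $p$ and $q$ range over finite sets and the $A^{p,q}$ are random nonnegative matrices. Such maps are Lipschitz, and in general neither convex nor concave. If all the entries are positive with positive probability, then $\Gamma_+\neq\emptyset$, which is the structural hypothesis of Theorem \ref{kesten}.

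\subsection{Recursions without irreducibility}
Let $\Phi(x)=a\,(x_1,\min\{bx_2,x_1\})$ and $\psi=\Phi+\one$. Here $a$ is as in Remark \ref{scalar}, $\E a^\al=1$, $\E a^\be<\infty$, and $b>0$ is independent of $a$. The first coordinate of a stationary solution dominates the second, and it has a tail of order $t^{-\al}$ by \cite{G}. So $\nu$ has a Pareto tail, whatever the law of $b$. If $\E\log b>0$, the ray $x_2=0$ is invariant under $\Phi$, while all nearby orbits return to the diagonal. Thus there is no equicontinuity.

The value $c_\nu=\infty$ occurs already for triangular matrices \cite{DM}.

\subsection{Order preservation cannot be dropped}
Let $\Psi:[0,\infty)^3\to[0,\infty)^3$ be a compactly supported Lipschitz map with the following property. If $p$ lies in the unit disc centred at $(3,3)$ and $z\in[0,1]$, then $\Psi(p,z)$ is obtained by rotating $p$ about $(3,3)$ through the angle $z$ and replacing $z$ by $z/(1+z)$. Put
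\[
F(x)=x_1\big(1,\Psi(x_2/x_1,x_3/x_1,x_4/x_1)\big),
\]
with $F(x)=0$ if $x_1=0$. Then $F$ is homogeneous and Lipschitz, and $\sup_n\|F^n\|<\infty$. For $x^*=(1,4,3,1)$ we have
\[
\ell_n:=|F^nx^*|=3+\max\{\cos\vartheta_n,\sin\vartheta_n\},\qquad \vartheta_n=1+\tfrac12+\dots+\tfrac1n .
\]
Let $\psi\equiv x^*$ with probability $1/2$ and $\psi=aF$ otherwise, where $\log a$ is uniform on an interval and $\E a^\al=2$. All hypotheses of Theorem \ref{main} hold except order preservation, and $\nu(|x|>t)=\sum_n2^{-n-1}\P(a_1\cdots a_n\ell_n>t)$. Change the law of $a$ by the density $a^\al/2$, and put $m=\frac12\E a^\al\log a>0$. Only the terms with $n\sim m^{-1}\log t$ contribute, and the key renewal theorem gives
\[
t^\al\nu(|x|>t)=(2\al m)^{-1}\ell^{\,\al}_{\lfloor m^{-1}\log t\rfloor}+o(1).
\]
This is bounded and has no limit.

\section{Stationary measure}

From now on we assume (H1)--(H3), and $\nu$ is a stationary measure. We put
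\[
Pg(x)=\E g(\psi(x)),\quad Qg(x)=\E g(\Phi(x)),\quad g_t(x)=t^\al g(x/t),\quad b(t)=t^\al\nu(|x|>t).
\]
Note that $(Qg)_t=Qg_t$. The symbols $\P_x,\E_x$ refer to the chain \eqref{rec} started at $x$. Constants $C,c>0$ and $\varrho\in(0,1)$ may change from line to line.

\subsection{Moments and excursions}
By (H1) and (H2), for all $n$ and $A$,
\begin{equation}\label{approx}
\lim_{t\to\infty}\sup_{|y|\le A}|t^{-1}X_n^{ty}-\Pi_ny|=0,\qquad |X_n^x|\le2^nM_1\cdots M_n(1+|x|).
\end{equation}

\begin{lem}\label{drift}
Let $s\in(0,\al)$. There is $R\ge1$ such that, with $B=\{|x|\le R\}$ and $T=\min\{n\ge1:X_n\in B\}$,
\[
\E\|\Pi_n\|^s\le C\varrho^n,\qquad \E|X_n^x|^s\le C\varrho^n|x|^s+C,\qquad \E_y\big[|X_n|^s;n<T\big]\le C\varrho^n|y|^s
\]
for all $n$, $x\in K$ and $y\notin B$. Moreover, $\int|x|^s\nu(dx)<\infty$.
\end{lem}
\begin{proof}
By the inequalities of H\"older and Jensen, (H3) implies $\kappa(s)<1$. This is the first bound. Choose $n_0$ with $\E\|\Pi_{n_0}\|^s<1/2$. By \eqref{approx} and dominated convergence, $\E|X_{n_0}^x|^s\le|x|^s/2$ for $|x|>R$, if $R$ is large. Iteration gives the other two bounds. Finally, $\nu(|x|^s\wedge A)\le\nu((C\varrho^n|x|^s+C)\wedge A)$. Let $n\to\infty$ and then $A\to\infty$.
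\end{proof}

In particular $T<\infty$ a.s.\ from every starting point. Decomposing the stationary chain at its last visit to $B$, we get Kac's formulas: for $g\ge0$,
\begin{equation}\label{kac}
\nu(g)=\int_B\E_x\sum_{0\le n<T}g(X_n)\,\nu(dx),\qquad \int_B\E_xg(X_T)\,\nu(dx)=\int_Bg\,d\nu .
\end{equation}
For $t>R$ let $\tau_t=\min\{n\ge0:|X_n|>t\}$, and define a measure on $\{|y|>1\}$ by
\[
\omega_t(g)=t^\al\int_B\E_x\big[g(X_{\tau_t}/t);\ \tau_t<T\big]\nu(dx).
\]
By (H2) and \eqref{kac}, $\omega_t(|y|^\be)\le t^{\al-\be}\,\E M^\be\int_{|x|\le t}(1+|x|)^\be\nu(dx)$. Hence
\begin{equation}\label{omega}
\sup_{t>R}\omega_t(|y|^\be)<\infty\qquad\text{if $b$ is bounded.}
\end{equation}

\subsection{A dichotomy}
\begin{lem}\label{submult}
Let $Y_0=1$ and $0\le Y_n=Y_n(\te_1,\dots,\te_n)$, and suppose that $Y_{n+k}\le Y_n\cdot Y_k(\te_{n+1},\dots,\te_{n+k})$ a.s. Suppose also that $\E Y_1^\be<\infty$, that $\sum_n\E Y_n^s<\infty$ for some $s\in(0,\al)$, and that $Y^*=\sup_nY_n$ satisfies $\P(Y^*>t)\le Ct^{-\al}$ for $t>0$. Then
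\[
\sum_{n\ge0}\P(Y_n>t)\le Ct^{-\al},\qquad t>0 .
\]
If moreover $\inf_n\E Y_n^\al>0$, then $\P(Y^*>t)\ge ct^{-\al}$ for $t\ge1$.
\end{lem}
\begin{proof}
Let $N=\min\{n:Y_n>t\}$. Since $\sum_k\P(Y_k>r)\le Cr^{-s}$, stopping at $N$ gives
\[
\sum_n\P(Y_n>t)\le C\,\E\big[(Y^*/t)^s;Y^*>t\big]\le Ct^{-\al}.
\]
Now let $t\ge1$, and put $q=\E[Y_N^\al;N<\infty]$ and $A_m=\sum_{n\le m}\E Y_n^\al$. Then $A_m\le t^{\al-s}\sum_n\E Y_n^s+qA_m$. As $A_m\to\infty$, we must have $q\ge1$. On the other hand, by the first part,
\[
\E[Y_N^\be;N<\infty]\le\E Y_1^\be\sum_n\E[Y_n^\be;Y_n\le t]\le Ct^{\be-\al}.
\]
H\"older's inequality gives $1\le q\le(Ct^{\be-\al})^{\al/\be}\,\P(N<\infty)^{1-\al/\be}$, which is the lower bound.
\end{proof}

\begin{lem}\label{compare}
If $\psi_\te\ge\Phi_\te$ for all $\te$, then for $z\in K$ and $t>0$,
\[
\nu(|x|>t)\ge\nu(x\ge z)\,\P\Big(\sup_{n\ge0}|\Phi_1\circ\dots\circ\Phi_n(z)|>t\Big).
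\]
\end{lem}
\begin{proof}
Take a two-sided stationary version of the chain. Since the $\Phi_k$ preserve order, $X_0\ge\Phi_0\circ\dots\circ\Phi_{-n+1}(X_{-n})$. Let $N$ be the first $n\ge0$ with $|\Phi_0\circ\dots\circ\Phi_{-n+1}(z)|>t$. The event $\{N=n\}$ is independent of $X_{-n}$, and on $\{N=n,\ X_{-n}\ge z\}$ we have $|X_0|>t$. Sum over $n$.
\end{proof}

\begin{prop}\label{dichotomy}
Assume that $\psi_\te\ge\Phi_\te$ for all $\te$. Then either $b(t)\to\infty$, or $b$ is bounded. If $b$ is bounded and $\nu(K^\circ)>0$, then (G) holds and $\liminf_{t\to\infty}b(t)>0$.
\end{prop}
\begin{proof}
For the second assertion, choose $c>0$ with $\nu(x\ge c\one)>0$. Apply Lemma \ref{compare} with $z=c\one$, and Lemma \ref{submult} with $Y_n=\|\Phi_1\circ\dots\circ\Phi_n\|$. This variable has the law of $\|\Pi_n\|$, and $\E Y_n^\al\ge\kappa(\al)^n=1$ by submultiplicativity.

For the first assertion, suppose that $b$ is unbounded but $b(t_k')\le C$ along a sequence $t_k'\to\infty$. Choose $t_k\in[1,t_k']$ with $2b(t_k)\ge\sup_{[1,t'_k]}b$. Then $b(t_k)\to\infty$ and $t_k\to\infty$. Put $\la_k=t_k'/t_k\ge1$ and $\nu_k(A)=\nu(t_kA)/\nu(|x|>t_k)$. For large $k$,
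\begin{equation}\label{nuk}
\nu_k(|y|>\la)\le2\la^{-\al}\quad(0<\la\le\la_k),\qquad\text{and}\qquad \la_k^\al\,\nu_k(|y|>\la_k)=\frac{b(t_k')}{b(t_k)}\to0 .
\end{equation}
So along a subsequence, $\nu_k(f)\to\rho(f)$ for all bounded continuous $f$ vanishing near $0$. Here $\rho$ is a measure on $K\setminus\{0\}$ with $\rho(|y|\ge1)\ge1$ and $\rho(|y|>\la)\le2\la^{-\al}$ for all $\la>0$.

For such $f$, stationarity gives $\nu_k(f)=\int\E f(t_k^{-1}\psi(t_ky))\,\nu_k(dy)$. The integrand is bounded and tends to $Qf$ uniformly on bounded sets. It is also at most $C(|y|+t_k^{-1})^\be$, so by \eqref{nuk} the region $|y|\le\eps$ contributes at most $C\eps^{\be-\al}+o(1)$. Therefore $\rho(f)=\rho(Qf)$, that is, $\rho$ is $Q$--invariant.

Let $\I$ be the family of those $I\ne\emptyset$ whose open face has positive $\rho$--measure. The support of $\Phi(x)$ depends on $x$ only through the support of $x$. Hence, by invariance, for $I\in\I$ the support of $\Phi(\one_I)$ is a.s.\ empty or in $\I$. It follows that
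\[
Y_n=\max_{I\in\I}|\Phi_1\circ\dots\circ\Phi_n(\one_I)|
\]
is submultiplicative in the sense of Lemma \ref{submult}. Also $\inf_n\E Y_n^\al>0$, since
\[
1\le\rho(|y|>\tfrac12)=\int\P(|\Pi_ny|>\tfrac12)\,\rho(dy)\le\E\,\rho(|y|Y_n>\tfrac12)\le2^{1+\al}\,\E Y_n^\al .
\]
Choose $\eps\in(0,1)$ such that, for each $I\in\I$, the open set $\{y:y_i>\eps\text{ for all }i\in I\}$ has positive $\rho$--measure. Then $\nu_k(y\ge\eps\one_I)\ge c$ for large $k$. Lemma \ref{compare}, with $z=\eps t_k\one_I$, gives
\[
\nu_k(|y|>\la)\ge c\,\P(Y^*>\la/\eps)\qquad\text{for all $\la>0$ and all large $k$.}
\]
Letting $k\to\infty$ we find that $\P(Y^*>t)\le Ct^{-\al}$. By Lemma \ref{submult}, then, $\P(Y^*>t)\ge ct^{-\al}$ for $t\ge1$. Taking $\la=\la_k$ in the last display contradicts \eqref{nuk}.
\end{proof}

\section{A renewal theorem for order-preserving maps}

\subsection{Monotone functions on the orthant}
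Fix a constant $C_0$. Let $\M$ be the set of order-preserving functions $w:K\to[0,\infty)$ such that $w(0)=0$ and
\begin{equation}\label{classM}
w(x)-w(\la x)\le C_0(1-\la)|x|^\al,\qquad x\in K,\ 0\le\la\le1 .
\end{equation}
In particular $w(x)\le C_0|x|^\al$. The set $\M$ is convex, closed under pointwise limits, and invariant under $w\mapsto w_t$. We shall use the following property of the orthant: if $x_k\to x$ in $K$ and $\la<1$, then $x_k\ge\la x$ for large $k$.

\begin{lem}\label{onesided}\leavevmode
\begin{enumerate}
\item[(i)] $\M$ is equicontinuous on each open face. Every sequence in $\M$ has a subsequence converging pointwise on $K$.
\item[(ii)] If $w_k\in\M$ and $w_k\to w$ pointwise, then for every $A$,
\[
\limsup_{k\to\infty}\ \sup_{|x|\le A}\big(w_k(x)-w(x)\big)\le0 .
\]
\item[(iii)] If finite measures $\pi_k$ on $K$ converge weakly to $\pi$, and $\pi(|y|^\al)<\infty$, then
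\[
\liminf_{k\to\infty}\ \inf_{w\in\M}\big(\pi_k(w)-\pi(w)\big)\ge0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $x_k\to x$ within an open face and $\la<1$, then $\la x\le x_k$ and $\la x_k\le x$ for large $k$. So \eqref{classM} gives equicontinuity. Apply the Arzel\`a--Ascoli theorem on each of the $2^d$ open faces.

(ii) Otherwise, along a subsequence, there are $\eps>0$ and points $|x_k|\le A$ with $w_k(x_k)\ge w(x_k)+\eps$. We may assume that all $x_k$ have the same support $I$, that $x_k\to x$, and that $w(x_k)\to\ell$. Fix $\la<1$. If $j$ is large, then $x_j$ is strictly larger than $\la x$ in every coordinate of $I$, including those in which $x$ vanishes. Hence $\la x_k\le x_j$ for all large $k$, and
\[
w(x_k)+\eps\le w_k(x_k)\le w_k(x_j)+C_0(1-\la)A^\al .
\]
Let $k\to\infty$ and then $j\to\infty$. We get $\ell+\eps\le\ell+C_0(1-\la)A^\al$, which is false for $\la$ near $1$.

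(iii) The case $\pi=0$ is trivial. Otherwise the total masses converge to a positive limit, and we may assume that all the measures are probabilities. Realize them as the laws of vectors $V_k\to V$ a.s. Then $\la_k=\max\{\la\in[0,1]:\la V\le V_k\}$ tends to $1$ a.s. For all $w\in\M$,
\[
\pi(w)-\pi_k(w)\le\E\big[w(V)-w(\la_kV)\big]\le C_0\,\E\big[(1-\la_k)|V|^\al\big]\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Convergence of potentials}
Let $\F$ be the set of order-preserving Lipschitz functions $f:K\to[0,\infty)$ which vanish near $0$ and are constant outside a bounded set. For $f\in\F$ we put
\[
u=\sum_{n\ge0}Q^nf,\qquad\text{so that}\qquad u_t-Qu_t=f_t .
\]
By Lemma \ref{drift}, $u$ is continuous and $u(x)\le C|x|^s$ for $s\in(0,\al)$. There is $a>0$ such that $f(y)-f(\la y)\le C(1-\la)1_{\{|y|>a\}}$ for $0\le\la\le1$. So under (G), for a suitable $C_0$, the function $u$ and all the $u_t$ belong to $\M$.

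\begin{thm}\label{renewal}
Assume (G) and (H4), and let $f\in\F$. Then $u_t$ converges pointwise, as $t\to\infty$, to a function $h_f\in\M$. This function is homogeneous of degree $\al$ and satisfies $Qh_f=h_f$.
\end{thm}
\begin{proof}
\emph{Step 1. Factorization.} Fix $x$ and put $\vp(t)=u_t(x)$. Take $t_0>|x|$ so large that $f_q$ vanishes on $\{|y|\le1\}$ for $q\ge t_0$. For $t\ge t_0$ let $N_t=\min\{n:|\Pi_nx|>t\}$, and define a measure on $\{|y|>1\}$ by
\[
\pi_t(g)=t^\al\,\E\big[g(t^{-1}\Pi_{N_t}x);\ N_t<\infty\big].
\]
By (G),
\begin{equation}\label{pibeta}
\pi_t(|y|^\be)\le t^{\al-\be}\,\E M^\be\sum_n\E\big[|\Pi_nx|^\be;|\Pi_nx|\le t\big]\le C|x|^\al .
\end{equation}
The strong Markov property and homogeneity give
\begin{equation}\label{factor}
\vp(tq)=\pi_t(u_q)=\pi_q(u_t),\qquad t,q\ge t_0 .
\end{equation}

\emph{Step 2. Almost periodicity.} Let $t_k\to\infty$. By Lemma \ref{onesided}(i) and \eqref{pibeta} we may pass to a subsequence along which $u_{t_k}\to w$ pointwise and $\pi_{t_k}\to\pi$ weakly. Both expressions in \eqref{factor} then pass to the limit, the first because $u_q$ is continuous:
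\[
\vp^*(q):=\lim_k\vp(t_kq)=\pi(u_q)=\pi_q(w),\qquad q\ge t_0 .
\]
So the error has two representations,
\[
\vp(t_kq)-\vp^*(q)=\pi_{t_k}(u_q)-\pi(u_q)=\pi_q(u_{t_k}-w).
\]
By Lemma \ref{onesided}(iii), the first is at least $-o(1)$, uniformly in $q$. By \eqref{pibeta}, the second is at most
\[
C\sup_{|y|\le A}\big(u_{t_k}(y)-w(y)\big)_++CA^{\al-\be}
\]
for every $A\ge1$. By Lemma \ref{onesided}(ii) it is therefore at most $o(1)$, uniformly in $q$. Thus $\vp(t_kq)\to\vp^*(q)$ uniformly in $q\ge t_0$.

The function $r\mapsto\vp(e^r)$ is bounded. It is uniformly continuous by \eqref{classM}, since $u_t(\la x)=\la^\al u_{t/\la}(x)$. We have now shown that its translates are relatively compact for uniform convergence on a half-line. By Fr\'echet's theorem \cite[Section 4.7]{ABHN}, it is the sum of a Bohr almost periodic function and a function tending to $0$ at $+\infty$.

\emph{Step 3. Absence of oscillations.} By Step 2, the means
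\[
h^\tau(x)=\lim_{L\to\infty}\frac1{\log L}\int_1^Lt^{i\tau}u_t(x)\frac{dt}t
\]
exist for all $\tau\in\R$ and $x\in K$. We have $|h^\tau(x)|\le C_0|x|^\al$ and $h^\tau(\la x)=\la^{\al+i\tau}h^\tau(x)$. By Lemma \ref{onesided}(i), $h^\tau$ is continuous on each open face. Since $u_t(x)-Qu_t(x)=f_t(x)=0$ for large $t$, dominated convergence gives $Qh^\tau=h^\tau$. By (H4), $h^\tau=0$ for $\tau\ne0$. An almost periodic function whose Fourier coefficients vanish at all nonzero frequencies is constant. Hence $u_t(x)\to h^0(x)=:h_f(x)$.
\end{proof}

\section{The tail measure}

Let $S$ have law $\nu$ and be independent of $(\psi,\Phi)$. For $f\in\F$ the function $u_t$ is $\nu$--integrable, so we have the implicit renewal identity of Goldie \cite{G}:
\begin{equation}\label{implicit}
\nu(f_t)=\nu(u_t-Qu_t)=\E\big[u_t(\psi(S))-u_t(\Phi(S))\big].
\end{equation}
In both theorems we shall prove that $b$ is bounded and that
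\begin{equation}\label{formula}
\lim_{t\to\infty}\nu(f_t)=\E\big[h_f(\psi(S))-h_f(\Phi(S))\big],\qquad f\in\F .
\end{equation}
This gives the convergence in \eqref{pareto}. Indeed, a Lipschitz function $g$ with compact support in $K\setminus\{0\}$ is the difference of $g+Lf$ and $Lf$, where $f(x)=\min\{(\sum_ix_i-a)_+,a'\}$. Both functions lie in $\F$ if $a$ is small and $a',L$ are large. Boundedness of $b$ prevents any escape of mass to infinity. The limit $\La$ is homogeneous, so it does not charge $\{|x|=1\}$, and $b(t)\to\La(|x|>1)$.

We shall also use the estimate
\begin{equation}\label{holder}
w(x+\eta\one)-w(x)\le C\eta^\delta(|x|+\eta)^{\al-\delta},\qquad x\in K,\ \eta>0,
\end{equation}
where $\delta\in(0,\al)$. Since $x\le y+|x-y|\one$, an order-preserving $w$ with this property satisfies, under (R),
\begin{equation}\label{dominate}
|w(\psi(x))-w(\Phi(x))|\le CM^\al(1+|x|)^{s_0},\qquad s_0=\al-\delta(1-\gamma)\in(0,\al).
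\end{equation}
If \eqref{holder} holds for $u$, it holds for all $u_t$ with the same constant. In that case $b$ is bounded, by \eqref{implicit}, \eqref{dominate} and Lemma \ref{drift}.

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{dichotomy} we may assume that $b$ is bounded. Then (G) holds and $\liminf b>0$, so it suffices to prove \eqref{formula}. Write $h=h_f$, and let $J$ be the right-hand side of \eqref{formula}.

\emph{Step 1. Lower bound.} The integrand in \eqref{implicit} is nonnegative, since $\psi\ge\Phi$ and $u_t$ preserves order. By Theorem \ref{renewal} and Fatou's lemma, $\liminf_t\nu(f_t)\ge J$. In particular $J<\infty$.

\emph{Step 2. Upper bound by the first passage measures.} Fix $s\in(0,\al)$ and the set $B$ of Lemma \ref{drift}. Let $q$ be so large that $f_q$ vanishes on $\{|y|\le1\}$. By \eqref{kac} and the strong Markov property at $\tau_t$,
\[
\nu(f_{tq})=\omega_t(U^{(t)}),\qquad U^{(t)}(y)=\sum_{n\ge0}\E_{ty}\big[f_q(X_n/t);\ n<T\big].
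\]
By Lemma \ref{drift}, the $n$-th term is at most $C_q\varrho^n|y|^s$ for $|y|>1$. It is also at most $\E f_q(X_n^{ty}/t)$, which by \eqref{approx} tends to $Q^nf_q(y)$ uniformly on bounded sets. Together with \eqref{omega} this gives
\[
\limsup_{t\to\infty}\nu(f_t)\le\limsup_{t\to\infty}\omega_t(u_q).
\]
By \eqref{omega} again, for every $A\ge1$,
\[
\omega_t(u_q)\le\omega_t(h)+C\sup_{|y|\le A}\big(u_q(y)-h(y)\big)_++CA^{\al-\be}.
\]
Let $q\to\infty$, using Theorem \ref{renewal} and Lemma \ref{onesided}(ii), and then let $A\to\infty$. We obtain $\limsup_t\nu(f_t)\le\limsup_t\omega_t(h)$.

\emph{Step 3. Identification of the limit.} The function $g=Ph-h=Ph-Qh$ is nonnegative, and $\nu(g)=J$. Optional stopping at $\tau_t\wedge T\wedge n$, Fatou's lemma and \eqref{kac} give
\[
\omega_t(h)+\int_B\E_x\big[h(X_T);T<\tau_t\big]\nu(dx)\le\int_Bh\,d\nu+J .
\]
By the second formula in \eqref{kac}, the integral on the left increases to $\int_Bh\,d\nu$ as $t\to\infty$. Hence $\limsup_t\omega_t(h)\le J$, and \eqref{formula} follows.

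\emph{Step 4. Convex maps.} For the converse assertion, assume (G), (R) and convexity. The maps $\Pi_n$ are then subadditive, so $\Pi_n(x+\eta\one)\le\Pi_nx+\eta\|\Pi_n\|\one$. Take $0<\delta<\min\{1,\al\}$, and let $f\in\F$ vanish on $\{|y|\le a\}$. By (G),
\[
u(x+\eta\one)-u(x)\le C\eta^\delta\sum_n\E\big[\|\Pi_n\|^\delta;\ (|x|+\eta)\|\Pi_n\|>a\big]\le C\eta^\delta(|x|+\eta)^{\al-\delta}.
\]
This is \eqref{holder}, so $b$ is bounded. \qed

\subsection{Proof of Theorem \ref{kesten}}
We assume the hypotheses in the first sentence of the theorem. Strict positivity is an open condition, so there are $m\ge1$, $\eps\in(0,1)$ and an event $E\in\sigma(\te_1,\dots,\te_m)$ of positive probability on which
\begin{equation}\label{positive}
\eps|x|\one\le\Pi_mx\le\eps^{-1}|x|\one\qquad\text{for all }x\in K .
\end{equation}
On $E$, the map $\Pi_m$ takes its values in the cone $D=\{y\in K:y\ge\eps^2|y|\one\}$.

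\begin{lem}\label{harmonic}
There is $H\in\M$, homogeneous of degree $\al$, such that $QH=H$ and $H(x)\ge c|x|^\al$. Condition (G) holds.
\end{lem}
\begin{proof}
Let $e_n=\E\|\Pi_n\|^\al\ge1$. By \eqref{positive}, $\E|\Pi_{m+n}x|^\al\ge ce_n|x|^\al$. Hence $e_{k+m+n}\ge ce_ke_n$, and $e_{j(m+n)}\ge(ce_n)^j$ for all $j$. Since $\kappa(\al)=1$, we get $e_n\le1/c$. So, for a suitable $C_0$, the functions $x\mapsto\E|\Pi_nx|^\al$ lie in $\M$. They are at least $c|x|^\al$ for $n\ge m$. Let $H$ be a pointwise limit of a subsequence of their Ces\`aro means. Then $QH=H$ by dominated convergence.

Doob's inequality for the martingale $H(\Pi_n\one)$ gives $\P(\sup_n\|\Pi_n\|>t)\le Ct^{-\al}$. Now (G) follows from Lemma \ref{submult}.
\end{proof}

By \eqref{positive} and Lemma \ref{harmonic}, there is $p\in(0,1)$ such that
\begin{equation}\label{return}
\E\big[H(\Pi_mx);\ \Pi_mx\in D\big]\ge pH(x),\qquad x\in K .
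\end{equation}

\begin{lem}\label{holderlem}
For some $\delta\in(0,\al)$, the estimate \eqref{holder} holds for $w=H$, and for $w=u$ whenever $f\in\F$.
\end{lem}
\begin{proof}
By scaling, it suffices to treat $|x|+\eta=1$, provided that we do so for $H$ and for all $u_t$, uniformly in $t>0$. Let $w$ be one of these functions, and put $\delta_0=\min\{1,\al\}$. The function $g=w-Qw$ is $0$ or $f_t$. So, with $C$ independent of $t$,
\[
g(y)-g(y')\le C|y-y'|^{\delta_0}|y|^{\al-\delta_0}\qquad\text{for }y'\le y .
\]
Put $x_n=\Pi_nx$, $y_n=\Pi_n(x+\eta\one)$ and $L_n=M_1\cdots M_n$. Then $x_n\le y_n$, $|y_n|\le L_n$ and $|y_n-x_n|\le\eta L_n$. Let $N=\min\{n\ge0:y_n\in D\}$. For every $k$,
\[
w(y_0)-w(x_0)=\E\sum_{n<N\wedge k}\big(g(y_n)-g(x_n)\big)+\E\big[w(y_{N\wedge k})-w(x_{N\wedge k})\big].
\]
The sum contributes at most $Ck\eta^{\delta_0}\E L_k^\al$. On $\{N\le k,\ y_N\neq0\}$ we have
\[
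x_N\ge\big(1-\eps^{-2}\eta L_N/|y_N|\big)_+\,y_N,
\]
so \eqref{classM} gives $w(y_N)-w(x_N)\le C\eta^{\delta_0}L_k^\al$. This bound is trivial if $y_N=0$. Finally, iterating \eqref{return} gives
\[
\E[w(y_k);N>k]\le C\,\E[H(y_k);N>k]\le C(1-p)^{\lfloor k/m\rfloor}.
\]
Altogether,
\[
w(y_0)-w(x_0)\le C(k+1)\eta^{\delta_0}(\E M^\al)^k+C(1-p)^{\lfloor k/m\rfloor}.
\]
Take $k=\lfloor c\log(1/\eta)\rfloor$ with $c$ small.
\end{proof}

\emph{Step 1. Non-arithmeticity.} We use the following theorem, see \cite{LS} and \cite[Chapter 4]{LN}. There is an integer $q=q(d)\ge1$ such that, if a map $F:\R^d\to\R^d$ is nonexpansive for the supremum norm and has a fixed point, then $F^{kq}(z)$ converges as $k\to\infty$ for every $z$.

Suppose that (H4) fails for some $\tau\ne0$ and $h\ne0$, normalized so that $\sup_{x\ne0}|h(x)|/H(x)=1$. By \eqref{return},
\[
H(x)-|h(x)|\ge\E\big[(H-|h|)(\Pi_mx)\big]\ge pH(x)\inf_{D\setminus\{0\}}(1-|h|/H).
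\]
So the infimum is $0$. The function $|h|/H$ is continuous on $K^\circ$ and constant on rays, so the infimum is attained at some $x^*\in K^\circ$. Put $\zeta=h(x^*)/H(x^*)$. Then $|\zeta|=1$, and the nonnegative variable $(H-\Re(\bar\zeta h))(\Pi_nx^*)$ has mean zero. Hence $h(\Pi_nx^*)=\zeta H(\Pi_nx^*)$ a.s. By continuity on $K^\circ$, we get $h(Gx^*)=\zeta H(Gx^*)$ for all $G\in\Gamma_+$.

Fix $G\in\Gamma_+$ and let $r=r(G)$. In logarithmic coordinates on $K^\circ$, the map $G/r$ is nonexpansive for the supremum norm and has a fixed point. So $z_k=(G/r)^{kq}x^*$ converges in $K^\circ$. Since $G^{kq}\in\Gamma_+$,
\[
\zeta=r^{i\tau kq}\,h(z_k)/H(z_k).
\]
Thus $r^{i\tau kq}$ converges as $k\to\infty$, which forces $r^{i\tau q}=1$. Hence all the numbers $\log r(G)$ lie in the discrete group $(2\pi/\tau q)\mathbb Z$. This proves the first assertion.

\emph{Step 2. Existence of the tail measure.} Assume (H4). By Lemma \ref{holderlem}, the bound \eqref{dominate} holds for all $u_t$, and $b$ is bounded. Theorem \ref{renewal} and dominated convergence in \eqref{implicit} give \eqref{formula}.

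\emph{Step 3. Nontriviality of the tail measure.} By \eqref{dominate}, $|PH-H|(x)\le C(1+|x|)^{s_0}$. Take the set $B$ of Lemma \ref{drift} for $s=s_0$. For $R<|y|\le t$, optional stopping at $\tau_t\wedge T$ and Lemma \ref{drift} give
\[
H(y)\le\E_y\big[H(X_{\tau_t});\tau_t<T\big]+CR^\al+C|y|^{s_0}.
\]
Since $s_0<\al$, there is $t_0>R$ such that $\E_y[H(X_{\tau_t});\tau_t<T]\ge H(y)/2$ whenever $|y|>t_0$. This is trivially true also for $|y|>t$. By the strong Markov property, $\omega_t(H)\ge\omega_{t_0}(H)/2$ for $t\ge t_0$.

If the support of $\nu$ is unbounded, then $\omega_{t_0}(H)>0$ by \eqref{kac}. By \eqref{omega} and H\"older's inequality, the total mass of $\omega_t$ is then bounded away from $0$. By \eqref{kac} this mass is at most $b(t)$. Hence $\La\ne0$. \qed

\section{Convergence to stable laws}

We prove Theorem \ref{limit}. Let $s=1$ if $\al>1$, and $s=\al/2$ otherwise. Then $s\le1$ and $s<\al<1+s$, except that $\al=1+s$ when $\al=2$. By Lemma \ref{drift} and H\"older's inequality, (L) holds for this value of $s$.

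Fix $v\in\R^d$, write $a=a_n$, and put
\[
g_m(x)=\E e^{i\ip v{S_m^x}/a},\qquad \vp_m=\nu(g_m),\qquad \hat\nu=\int e^{i\ip vx/a}\nu(dx).
\]
Summing (L) over time and integrating with respect to $\nu(dy)$, we get
\begin{equation}\label{gm}
|g_m(x)-\vp_m|\le C(1+|x|^s)a^{-s}\qquad\text{for all }m .
\end{equation}
In particular it suffices to study $\vp_n$. We also have $|\vp_{m+1}-\vp_m|\le Ca^{-s}$. So the Markov property at time $j$, \eqref{gm} and Lemma \ref{drift} give, for $m\ge j\ge1$,
\begin{equation}\label{split}
g_m(x)=\vp_m\,g_j(x)+O\big((\varrho^j|x|^s+j)a^{-s}\big),
\end{equation}
with an implied constant independent of $j,m,n,x$. By stationarity,
\begin{equation}\label{telescope}
\vp_{m+1}=\hat\nu\,\vp_m+\frac{D_m}n,\qquad D_m=n\int\big(e^{i\ip vx/a}-1\big)\big(g_m(x)-\vp_m\big)\nu(dx).
\end{equation}

\begin{lem}\label{Dm}
The $D_m$ are bounded uniformly in $m$ and $n$, and
\[
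\lim_{j\to\infty}\limsup_{n\to\infty}\sup_{m\ge j}|D_m-c(v)\vp_m|=0,
\]
where
\[
c(v)=\int(e^{i\ip vy}-1)(\chi_v(y)-1)\La(dy)\ \ (\al<2),\qquad c(v)=-\frac12\int\ip vw\ip v{\E Z_w}\sigma(dw)\ \ (\al=2).
\]
\end{lem}
\begin{proof}
By \eqref{gm}, the integrand in $D_m$ is at most $C\min\{1,\ |x|(1+|x|^s)a^{-1-s}\}$. Since $b$ is bounded, so is $D_m$.

Let $\al<2$, so that $n=a^\al$. The regions $|x|<\eps a$ and $|x|>a/\eps$ contribute at most $C\eps^{1+s-\al}+C\eps^\al+o(1)$ to $D_m$. The same holds for the corresponding regions in $c(v)$, because $|\chi_v(y)-1|\le C|y|^s$. Let $x=ay$ with $\eps\le|y|\le1/\eps$. By \eqref{approx}, $g_j(ay)$ converges uniformly to $\E\exp(i\ip v{\sum_{k\le j}\Pi_ky})$, which differs from $\chi_v(y)$ by at most $C\varrho^j|y|^s$. By \eqref{split}, uniformly in $m\ge j$,
\[
g_m(ay)-\vp_m=\vp_m(\chi_v(y)-1)+O(\varrho^j\eps^{-s})+o(1).
\]
Apply \eqref{pareto}, then let $j\to\infty$ and $\eps\to0$.

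Let $\al=2$, so that $n/a^2=1/\log n$. For fixed $A$ and $\eps$, the regions $|x|\le A$ and $|x|\ge\eps a$ contribute $o(1)$. By \eqref{approx} and (H2),
\[
g_j(x)=1+i\ip v{\E S_j^x}/a+O\big(C_j(1+|x|)^2/a^2\big),
\]
and $|\E S_j^x-\E Z_x|\le C\varrho^j|x|$ when $|x|$ is large enough, depending on $j$. Choose $A$ large and $\eps$ small in terms of $j$. Then \eqref{split} shows that, for $A<|x|<\eps a$ and $m\ge j$, the integrand in $D_m$ equals
\[
-\vp_m\ip vx\ip v{\E Z_x}\,a^{-2}+O(\varrho^j|x|^2a^{-2}).
\]
If $F$ is continuous and homogeneous of degree $2$, then \eqref{pareto} gives $\int_{t<|x|\le2t}F\,d\nu\to\sigma(F)\log2$ as $t\to\infty$. Summing over dyadic shells,
\begin{equation}\label{shells}
\frac1{\log n}\int_{A<|x|<\eps a}F\,d\nu\longrightarrow\frac12\,\sigma(F).
\end{equation}
Apply this to $F(x)=\ip vx\ip v{\E Z_x}$ and to $F(x)=|x|^2$, and let $j\to\infty$.
\end{proof}

By \eqref{telescope} and Lemma \ref{Dm}, $\vp_{m+1}=(\hat\nu+c(v)/n)\vp_m+\eps_{m,n}$ with $\sum_{m<n}|\eps_{m,n}|\to0$. Since $\vp_0=1$, $|\hat\nu|\le1$ and $\hat\nu\to1$,
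\[
\vp_n=\big(\hat\nu+c(v)/n\big)^n+o(1)=\hat\nu^{\,n}e^{c(v)}+o(1).
\]
By the classical limit theorem for i.i.d.\ vectors, with \eqref{shells} when $\al=2$, the sequence $\hat\nu^{\,n}e^{-i\ip v{d_n}/a}$ converges to
\[
\exp\int\big(e^{i\ip vy}-1-i\ip vy1_{\{|y|\le1\}}\big)\La(dy)\quad(\al<2),\qquad \exp\Big(-\frac14\int\ip vw^2\sigma(dw)\Big)\quad(\al=2).
\]
Multiplying by $e^{c(v)}$ gives $\exp C_\al(v)$, which is continuous in $v$. Since $\chi_{tv}(y)=\chi_v(ty)$ and $\La$ is homogeneous, $C_\al(tv)-t^\al C_\al(v)$ is a purely imaginary linear function of $v$ for each $t>0$. So the limit law is $\al$--stable.

It remains to consider $v\in K^\circ$. Clearly $C_2(v)<0$, because $Z_w\in K$. For $\al<2$ put $U=\ip vw>0$ and $V=\ip v{Z_w}\ge0$. In polar coordinates,
\begin{align*}
\Re C_\al(v)&=\int\E\int_0^\infty\big(\cos r(U+V)-\cos rV\big)\frac{dr}{r^{\al+1}}\,\sigma(dw)\\
&=-\int_0^\infty\frac{1-\cos r}{r^{\al+1}}\,dr\int\E\big[(U+V)^\al-V^\al\big]\sigma(dw)<0 .
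\end{align*}
Fubini's theorem applies because the difference of the cosines is at most $\min\{2,r^2U(U+V)\}$ in absolute value, and $\E V^{\al/2}$ is bounded in $w$. \qed

\end{document}
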